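\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\bD}{{\mathbf D}}
\newcommand{\bF}{{\mathbf F}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inn}{int}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Diffusion limits of switched networks\\
under MaxWeight-$\alpha$ policies via penalization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
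We consider single-hop and multi-hop switched networks under a
MaxWeight-$\alpha$ policy, with no resource pooling assumption. For every
$\alpha>0$ we prove that in heavy traffic the queue lengths converge to an
image of a reflected Brownian motion in a cone, and that stationary
distributions converge as well. For $\alpha\ne1$ the cone is in general not
polyhedral. The initial workload has to avoid a set of cusps of codimension at
least two. For the input-queued switch with positive rates and all ports
critically loaded this set is empty.
\end{abstract}

\section{Introduction}

This paper concerns the heavy traffic behaviour of a sequence of switched
networks with $I$ queues,
\begin{equation}\label{net}
Q^n(m+1)=Q^n(m)+a^n(m+1)-s^n(m),\quad m=0,1,\dots
\end{equation}
Here $Q^n(m)\in\R^I_+$ is the vector of queue lengths, $a^n(m)$ is the vector
of arrivals, and $s^n(m)$ is the net service, whose negative entries account
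for routing. We are given a finite set $\cS\subset\R^I$ of schedules, an
exponent $\alpha>0$ and weights $\kappa_i>0$, and we put
$\phi(z)=(\kappa_i\sgn(z_i)|z_i|^\alpha)_{i\le I}$. By a MaxWeight-$\alpha$
policy we mean that $s^n(m)$ is a convex combination of schedules $s\in\cS$
satisfying
\begin{equation}\label{mw}
\phi(Q^n(m))\cdot s\ge\max_{s'\in\cS}\phi(Q^n(m))\cdot s'-c_0 .
\end{equation}
The fixed constant $c_0$ and the convex combinations allow for service lost at
nearly empty queues (see Remark \ref{models}).

Let $\lambda\in\R^I$ be a critical load. This means that the function
$H(p)=\max_{s\in\cS}p\cdot(s-\lambda)$ is nonnegative on $\R^I_+$ and that the
polyhedral cone $\cK=\{p\in\R^I_+:H(p)=0\}$ is not $\{0\}$. Let $L$ be the
linear span of $\cK$, $d=\dim L$, and let $A$ be the orthogonal projection onto
$L$. Denote by $\cK_1,\dots,\cK_J$ the facets of $\cK$ and by
$\gamma_1,\dots,\gamma_J\in L$ their inward unit normals. Set
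\[
\cM=\phi^{-1}(\cK),\qquad D=A\cM,\qquad D_j=A\phi^{-1}(\cK_j).
\]
We will see that $A:\cM\to D$ has a Lipschitz inverse $\Delta$. On the arrivals
we impose the following condition.
\begin{itemize}
\item[(A)] For each $n$ the vectors $a^n(m)$ are identically distributed, and
$a^n(m+1)$ is independent of the history up to and including the decision in
slot $m$. The family $\{|a^n(1)|^2\}$ is uniformly integrable,
$n(Ea^n(1)-\lambda)\to\theta$, and the covariance matrices of $a^n(1)$ converge
to a matrix which is positive definite on $L$.
\end{itemize}
Then $n^{-1}\sum_{m\le n^2t}(a^n(m)-\lambda)$ converges in law to a Brownian
motion $\bar W$ with drift $\theta$, and $W=A\bar W$ is nondegenerate in $L$.
The question is whether $Z^n_t=n^{-1}Q^n([n^2t])$ converges to $\Delta(X)$,
where
\begin{equation}\label{sde}
X_t=X_0+W_t+\sum_{j=1}^J\gamma_jU^j_t\in D,\quad t\ge0,
\end{equation}
and $U^j$ is continuous, nondecreasing and grows only when $X_t\in D_j$.

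MaxWeight policies go back to Tassiulas and Ephremides \cite{te} and are a
standard way of scheduling packet switches and wireless networks. Their
diffusion limit was found by Stolyar \cite{st} and Dai and Lin \cite{dl} under
complete resource pooling, in which case $d=1$. For general $d$ and $\alpha$,
Shah and Wischik \cite{sw} proved multiplicative state space collapse and left
the diffusion approximation open. Kang and Williams \cite{kw2} obtained it for
the input-queued switch with $\alpha=1$, where $D$ is a polyhedron. To our
knowledge the case $\alpha\ne1$ has remained open, even for that switch. The
faces of $D$ are then curved and meet in a singular way, and neither the
uniqueness theorem of \cite{dw} nor the invariance principle of \cite{kw1} is
available in general. An obstacle of the same kind is described in \cite{kklw}.

We treat the policy as a penalization term and follow an idea of
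S\l omi\'nski \cite{sl}. For penalized equations in a convex domain he compares
the solution with the noiseless flow on time windows of length $1/n$, and so
shows that it is close to its projection. He then observes that the projection
solves a Skorokhod problem \emph{exactly}, for a slightly perturbed input. This
remains true for (\ref{net}) if one projects the weights $\phi(Z^n)$ onto the
face of $\cK$ selected by the current schedule. No smoothness of $D$ is needed,
and the problem is reduced to uniqueness in law for (\ref{sde}).

The plan is the following. In Section 2 we describe the blow-ups of $D$ and
prove that $\{Z^n\}$ is tight, with limit points given by weak solutions of
(\ref{sde}).

In Section 3 we study the set $\cC$ of cusps, that is, of points at which the
tangent cone of $D$ has empty interior. It has dimension at most $d-2$ and does
not contain $0$. We show that solutions never visit $\cC$ at positive times and
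are unique in law from every point of $D\setminus\cC$.

Section 4 gives the limit theorems. For every $\alpha>0$, if
$Z^n_0\Rightarrow Z_0\in\cM$ and $AZ_0\notin\cC$ a.s., then
\[
Z^n\Rightarrow\Delta(X).
\]
In particular this holds for networks started empty. We also prove convergence
of stationary laws, and we check that $\cC=\emptyset$ for the input-queued
switch.

We end with some notation. $B(x,r)$ is a closed ball and $B_r=B(0,r)$. For
$u\in\R^J$ we write $\Gamma u=\sum_ju^j\gamma_j$ and $\|u\|=\sum_j|u^j|$. The
oscillation $\osc_Bv$ is taken over those points of $B$ at which $v$ is
defined. The arrow $\Rightarrow$ denotes convergence in law, for processes in
the Skorokhod space. Positive constants $c,C$ may change from line to line.

\section{General results}

We identify $L$ with $\R^d$. A \emph{system} is a tuple
$\bG=(G,G_1,\dots,G_J)$ of closed subsets of $\R^d$ with $G_j\subset G$. The
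faces $G_j$ may be empty. Translations and dilations act on all components, and
$\bG$ is a \emph{cone} if it is invariant under dilations. Systems converge if
their components converge in the sense of Kuratowski; this topology is compact
and metrizable. We write $\bD=(D,D_1,\dots,D_J)$.

Let $y$ be a Borel path. A pair $(x,u)$ solves the \emph{Skorokhod problem} for
$(\bG,y)$ if $x=y+\Gamma u$ takes values in $G$, each $u^j$ is continuous and
nondecreasing, $u_0=0$, and $\int{\bf 1}_{\{x_t\notin G_j\}}\,du^j_t=0$. A
\emph{weak solution} for $\bG$ is a continuous adapted pair $(X,U)$ solving this
problem for $X_0+W$, where $W$ is a Brownian motion with respect to the
underlying filtration.

We call $\bG$ \emph{regular} if it has the following two properties.
\begin{itemize}
\item[(R1)] $\inn G$ is nonempty, connected and dense in $G$,
$\partial G=\bigcup_jG_j$, and $G_i\cap G_j$ has topological dimension at most
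$d-2$ for $i\ne j$.
\item[(R2)] There is $c\in(0,1)$ such that
\[
|x+\Gamma u-x^0|\ge c(|x-x^0|+\|u\|)
\]
whenever $x,x^0\in G$, $u\in\R^J_+$, and $u^j=0$ unless $x^0\in G_j$.
\end{itemize}

\begin{theorem}\label{geo}
\begin{enumerate}
\item[(i)] $|z-z'|\le C|Az-Az'|$ for $z,z'\in\cM$.
\item[(ii)] Let $x_n\in D$, $r_n>0$ and $(\bD-x_n)/r_n\to\bF$. If
$\inn F\ne\emptyset$, then $\bF$ is regular. The system $\bD$ itself is a
regular cone.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) We use sign patterns, as is done for scaled projections in \cite{ste}. For
$\sigma\in\{-1,0,1\}^I$ put $O_\sigma=\prod_i\sigma_i\R_+$. If $\sigma$ is the
sign vector of $z-z'$, then it is also that of $p=\phi(z)-\phi(z')\in L$. Hence
$p\cdot A\xi=p\cdot\xi>0$ for $\xi\in O_\sigma\setminus\{0\}$, and by
compactness $|\xi|\le C|A\xi|$ on $O_\sigma$. There are finitely many $\sigma$.

(ii) We pass to subsequences freely. Put $z^n=\Delta(x_n)$ and
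\[
\eps^n_i=\phi_i(z^n_i+r_n)-\phi_i(z^n_i),\quad
\Lambda_n={\rm diag}(1/\eps^n_i),\quad
\psi^n(\xi)=\Lambda_n\big(\phi(z^n+r_n\xi)-\phi(z^n)\big).
\]
We may assume that each $z^n_i/r_n$ converges in $[0,\infty]$. Then $\psi^n$
converges locally uniformly, together with its inverse, to a map $\psi$ which
acts on each coordinate as an increasing homeomorphism of $\R$. The image of
$(\cM-z^n)/r_n$ under $\psi^n$ is
\begin{equation}\label{poly}
P^n=\Lambda_n(\cK-\phi(z^n)).
\end{equation}
This is a $d$-dimensional polyhedron in $L^n=\Lambda_nL$, with facets $P^n_j$
and inward unit normals $\nu^n_j\in L^n$. Let $L^n,P^n,P^n_j,\nu^n_j$ converge
to $L',P,P_j,\nu_j$. By (i), $A\psi^{-1}$ is a homeomorphism of the closed
convex set $P\subset L'$ onto $F$, and it maps $P_j$ onto $F_j$. By invariance
of domain,
\begin{equation}\label{fat}
\inn F\ne\emptyset\quad\mbox{if and only if}\quad\dim P=d,
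\end{equation}
and in this case relative interior points of $P$ correspond to interior points
of $F$. The choice $x_n=0$, $r_n=1$ shows that $\inn D\neq\emptyset$.

Assume that $\dim P=d$ and let $p^*$ be a relative interior point of $P$. The
relative boundaries of $P^n$ converge to that of $P$, which is therefore
$\bigcup_jP_j$. Take relative interior points $p^n$ of $P^n$ tending to $p^*$.
The pyramids with apex $p^n$ over different facets have disjoint relative
interiors in $L^n$. By convexity the same holds in $L'$ for the pyramids with
apex $p^*$ over the $P_j$. Thus $\dim(P_i\cap P_j)\le d-2$, and (R1) follows.

To prove (R2), take $z,z^0\in\psi^{-1}(P)$. Let $\sigma$ be the sign vector of
$z-z^0$ and let $T=\{j:\psi(z^0)\in P_j\}$. As in (i), it is enough to show that
$A\xi+\Gamma u\ne0$ for all nonzero $(\xi,u)\in O_\sigma\times\R^T_+$. Suppose
that $A\xi+\Gamma u=0$. Taking the scalar product with $\Lambda_n^{-1}p$ we get
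\[
\sum_i\eps^n_i\xi_ip_i+\sum_{j\in T}\ell^n_ju^j\,\nu^n_j\cdot p=0,
\quad p\in L^n,
\]
with some $\ell^n_j>0$. Normalize the vector
$((\eps^n_i\xi_i)_i,(\ell^n_ju^j)_j)$ and let $n\to\infty$. We obtain a unit
vector $(\bar\xi,\bar u)\in O_\sigma\times\R^T_+$ with
\[
\bar\xi\cdot p+\sum_{j\in T}\bar u^j\,\nu_j\cdot p=0,\quad p\in L'.
\]
For $p=\psi(z)-\psi(z^0)$ all terms are nonnegative and $p$ has sign vector
$\sigma$, so $\bar\xi=0$. For $p=p^*-\psi(z^0)$ we have $\nu_j\cdot p>0$,
$j\in T$, so $\bar u=0$. This is a contradiction.
\end{proof}

\begin{theorem}\label{sp}
Let $\bF$ be a regular cone.
\begin{enumerate}
\item[(i)] Let $(x^n,u^n)$ solve the Skorokhod problem for $(\bG^n,y^n)$ on
$[0,T]$. If $\bG^n\to\bF$ and $y^n\to y$ uniformly with $y$ continuous, then
$\{u^n\}$ is relatively compact in the uniform topology, and every limit point
of $(x^n,u^n)$ solves the problem for $(\bF,y)$.
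\item[(ii)] All solutions for $\bF$ satisfy $\|u_t\|\le C\sup_{s\le t}|y_s|$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\bG^n\to\bF$. We claim that there are no intervals $[s_n,t_n]$ such that
$x^n_{s_n}$ is bounded, the oscillation of $y^n$ on $[s_n,t_n]$ tends to $0$,
and $\|u^n_{t_n}-u^n_{s_n}\|=\eta>0$. Suppose that there are. In the spirit of
\cite{ku}, parametrize $u^n_t-u^n_{s_n}$ by its norm $v\in[0,\eta]$. A
subsequence converges to a nondecreasing Lipschitz path $\tilde u$ with
$\|\tilde u(v)\|=v$. The path $\tilde x=\lim x^n_{s_n}+\Gamma\tilde u$ lies in
$F$, and $\tilde u^j$ is locally constant where $\tilde x\notin F_j$. At a point
$v\in(0,\eta)$ of differentiability apply (R2) with $x^0=\tilde x(v)$,
$x=\tilde x(v-h)$ and $u=h\tilde u'(v)$. This gives $o(h)\ge ch$, which proves
the claim.

Part (ii) follows from the claim by scaling. In (i), suppose that
$\|u^n_T\|\to\infty$ along a subsequence. Choose $M_n\le\|u^n_T\|$ tending to
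infinity so slowly that $\bG^n/M_n\to\bF$. Division by $M_n$ then contradicts
the claim. So $u^n$ and $x^n$ are bounded, and the claim gives equicontinuity
of $\{u^n\}$. If a limit point satisfies $x_t\notin F_j$, then for large $n$ the
path $x^n$ avoids $G^n_j$ in a fixed neighbourhood of $t$, so $u^j$ is constant
there.
\end{proof}

We turn to the penalization. Add to $\cS$ the vectors $\lambda-e_i$, where $e_i$
are the coordinate vectors. This does not change $H$ on $\R^I_+$. From now on,
therefore, $H\ge0$ on $\R^I$ and $\cK=\{H=0\}$, and the sign of $Q^n$ plays no
role. A c\`adl\`ag path $z$ is \emph{$(r,\eps)$-penalized with input $y$} if,
for some Borel $s_t\in\cS$,
\begin{equation}\label{pen}
z_t=y_t-r\int_0^t(s_v-\lambda)\,dv,\qquad
\phi(z_t)\cdot(s_t-\lambda)\ge H(\phi(z_t))-\eps .
\end{equation}
Realize each convex combination $s^n(m)$ by sharing time within its slot. Then
$Z^n$ is $(n,c_0n^{-\alpha})$-penalized with an input $Y^n$ such that
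\begin{equation}\label{input}
\Big|Y^n_t-Z^n_0-n^{-1}\sum_{m\le n^2t}(a^n(m)-\lambda)\Big|\le C/n .
\end{equation}
We use the customary Lyapunov function
$\Phi(z)=\sum_i\kappa_i|z_i|^{1+\alpha}/(1+\alpha)$ (see \cite{sw,st}). It is
strictly convex and $\nabla\Phi=\phi$.

\begin{theorem}\label{det}
Let $z^n$ be $(r_n,\eps_n)$-penalized on $[0,T]$ with input $y^n$. Assume that
$r_n\to\infty$, $\eps_n\to0$ and $y^n\to y$ uniformly, with $y$ continuous.
\begin{enumerate}
\item[(i)] If $y_0\in\cM$, then there are solutions $(x^n,u^n)$ of the
Skorokhod problem for $(\bD,\bar y^n)$ such that $\bar y^n\to Ay$ and
$z^n-\Delta(x^n)\to0$ uniformly. They are nonanticipating functions of
$(z^n,s^n)$.
\item[(ii)] For arbitrary $y_0$, along a subsequence there are $t_n\to0$ with
$z^n_{t_n}\to z^*\in\cM$ and $\Phi(z^*)\le\Phi(y_0)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $z^n_{t_n}$ is bounded. The oscillation of $y^n$ on windows of
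length $O(1/r_n)$ tends to $0$. Hence a subsequence of
$v\mapsto z^n(t_n+v/r_n)$ converges locally uniformly to a Lipschitz path
$\zeta$, and $\lambda-s^n(t_n+v/r_n)$ converges weakly to $\zeta'$. By
(\ref{pen}) and the definition of $\cK$, almost everywhere
\begin{equation}\label{fluid}
\Phi(\zeta)'\le-H(\phi(\zeta))\le0,\qquad p\cdot\zeta'\ge0\quad(p\in\cK).
\end{equation}
Consequently, for each $z^*\in\cM$,
\begin{equation}\label{breg}
\Phi(\zeta)-\Phi(z^*)-\phi(z^*)\cdot(\zeta-z^*)\quad\mbox{is nonincreasing.}
\end{equation}
If $\zeta$ is bounded on a half-line, then $H(\phi(\zeta))$ is integrable there
by (\ref{fluid}), so $\zeta$ has a cluster point in $\cM$ at the infinite end.
Taking $t_n=0$ and using a diagonal argument we get (ii).

For $s\in\cS$ put $\cK^s=\{p\in\cK:p\cdot(\lambda-s)=0\}$. Define $\Pi_s(z)$ by
requiring that $\phi(\Pi_s(z))$ be the point of $\cK^s$ nearest to $\phi(z)$.
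By Farkas' lemma $A(\lambda-s)=\Gamma w(s)$ for some $w(s)\in\R^J_+$. If
$w^j(s)>0$, then $\cK^s\subset\cK_j$. Therefore
\[
x^n_t=A\Pi_{s^n_t}(z^n_t),\qquad u^n_t=r_n\int_0^tw(s^n_v)\,dv
\]
solve the Skorokhod problem for $\bD$ and
$\bar y^n=Ay^n+A(\Pi_{s^n}(z^n)-z^n)$.

Let $y_0\in\cM$. We show that if the $z^n$ are uniformly bounded on
$[0,T_n]\subset[0,T]$, then
\begin{equation}\label{close}
\sup_{t\le T_n}|z^n_t-\Pi_{s^n_t}(z^n_t)|\to0 .
\end{equation}
It suffices to consider $t_n\le T_n$ such that $z^n_{t_n}\to z$,
$s^n_{t_n}=s$, and $r_nt_n$ converges in $[0,\infty]$. If the last limit is
finite, use windows starting at $0$. Then $\zeta(0)=y_0$, so $\zeta$ is constant
by (\ref{breg}), and $z=y_0$. Otherwise use windows ending at $t_n$. Then
$\zeta$ is bounded on $(-\infty,0]$ and has a cluster point $z^*\in\cM$ at
$-\infty$, so $z=\zeta(0)=z^*$ by (\ref{breg}). In both cases $z\in\cM$. The
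inequality in (\ref{pen}) now gives $\phi(z)\in\cK^s$, and (\ref{close})
follows from the continuity of $\Pi_s$.

It remains to bound $z^n$ on $[0,T]$. If there is no bound, choose along a
subsequence $M_n\to\infty$ with $r_n/M_n\to\infty$ such that $|z^n|\ge M_n$ for
the first time at some $T_n\le T$. The paths $z^n/M_n$ are
$(r_n/M_n,\eps_nM_n^{-\alpha})$-penalized and bounded on $[0,T_n]$, and their
inputs tend to $0$. By (\ref{close}) and Theorems \ref{sp}(ii) and
\ref{geo}(i) they tend to $0$ uniformly on $[0,T_n]$, which is absurd.
\end{proof}

\begin{theorem}\label{tight}
Assume {\rm(A)} and $Z^n_0\Rightarrow Z_0\in\cM$. Then $\{Z^n\}$ is tight, and
each limit point has the form $\Delta(X)$, where $X$ is a weak solution of
{\rm(\ref{sde})} with $X_0$ distributed as $AZ_0$.
\end{theorem}

\begin{proof}
By (\ref{input}), $Y^n\Rightarrow Z_0+\bar W$. Skorokhod's representation and
Theorems \ref{det}(i) and \ref{sp}(i) show that $(Z^n,U^n,Y^n)$ is tight, where
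$U^n$ is the regulator from Theorem \ref{det}. They also show that each limit
point is $(\Delta(X),U,Z_0+\bar W)$, with $(X,U)$ solving the Skorokhod problem
for $AZ_0+W$. The independence in (A) passes to the limit, so the increments of
$W$ after time $t$ are independent of $(X,U,W)$ up to time $t$.
\end{proof}

\begin{remark}\label{exist}
Apply Theorem \ref{tight} to (\ref{net}) with Gaussian $a^n$, queues of
arbitrary sign and exact maximization over the enlarged $\cS$. It follows that
(\ref{sde}) has a weak solution for every starting point in $D$, every drift
and every nondegenerate covariance. Estimate (\ref{close}) is a form of state
space collapse in the sense of Bramson \cite{br}; compare \cite{sw}.
\end{remark}

\section{Uniqueness of weak solutions}

Until the last step of the proof of Theorem \ref{uniq} we take $W$ without
drift. After a linear change of variables, which preserves (R1) and (R2), $W$
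is standard. ``Solution'' means weak solution, and stopping times refer to the
natural filtration of $X$. If $X$ is a solution for $\bG$, then
$(X_{r^2t}-x)/r$ is a solution for the \emph{rescaling} $(\bG-x)/r$.

The system $\bD$ is definable in the real exponential field, which is o-minimal
\cite{wi}. We need the following properties of definable objects \cite{dm}.
Definability is preserved by first order constructions. Definable functions of
one variable have one-sided limits. Finitely many definable sets can be
simultaneously partitioned into finitely many $C^1$ cells, which are embedded
submanifolds. Finally, $\dim(\bar S\setminus S)<\dim S$ for nonempty definable
$S$.

For definable $\bG$ and $x\in G$ it follows that the tangent cone
$T_x\bG=\lim_{r\downarrow0}(\bG-x)/r$ exists and is definable. The sets
\[
\cC(\bG)=\{x\in G:\inn T_xG=\emptyset\},\qquad G^*=G\setminus\cC(\bG)
\]
are definable too. Let $\cT$ be the smallest family which contains $\bD$ and
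contains $T_x\bG$ whenever $\bG\in\cT$ and $x\in G^*$. By a diagonal argument
each member of $\cT$ is a limit of the kind considered in Theorem
\ref{geo}(ii). So $\cT$ consists of regular definable cones.

A definable $C^1$ submanifold $\Sigma\subset\partial G$ will be called a
\emph{stratum} if each of the sets $G_j$, $\cC(\bG)$ contains $\Sigma$ or misses
it, and
\begin{equation}\label{unif}
(\bG-x_n)/r_n\to T_x\bG\quad\mbox{whenever }x_n\to x\mbox{ in }\Sigma
\mbox{ and }r_n\downarrow0 .
\end{equation}
In this case $T_x\bG$ is invariant under translations by the tangent space
$T_x\Sigma$. Every definable subset of $\partial G$ is a finite disjoint union
of strata. Indeed, on a cell the maps $x\mapsto(\bG-x)/r$ are continuous and
converge pointwise. By Baire's theorem (\ref{unif}) holds for $x$ in a dense
subset of the cell. The remaining points form a definable set, which thus has
smaller dimension. We remove its closure and use induction on the dimension.

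We also use Krylov's estimate for continuous semimartingales (see \cite{kr} and
\cite[(3.2)]{sl}). If $\tau$ is the first time at which $|X|\vee\|U\|\ge M$,
then
\begin{equation}\label{kry}
E\int_0^{M\wedge\tau}{\bf 1}_S(X_t)\,dt\le
C_M\,{\rm vol}(S\cap B_M)^{1/(d+1)}
\end{equation}
for Borel $S$. In particular, solutions for members of $\cT$ spend zero time on
the boundary. For $\bF\in\cT$ we have the following three facts.

\begin{itemize}
\item[(C)] If $\bG^n\to\bF$, then solutions for $\bG^n$ with bounded starting
points are tight, and their limit points are solutions for $\bF$.
\item[(V)] For $\delta\in(0,1)$ there are a compact $K\subset\inn F$ and a
neighbourhood of $\bF$ with the following property. Any solution for a system
in this neighbourhood, started in $B_1$, hits $K$ before time $\delta$ and
before moving a distance $\delta$, with probability at least $1-\delta$.
\item[(M)] There is a Borel strong Markov family $(P^x)_{x\in F}$ of laws of
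solutions. Given $\mu>0$ and a bounded continuous $g$, it can be chosen so that
\begin{equation}\label{pot}
v(x)=E^x\int_0^\infty e^{-\mu t}g(X_t)\,dt
\end{equation}
is, for every $x$, maximal among all solutions starting from $x$.
\end{itemize}

Fact (C) follows from Theorem \ref{sp}(i). With Remark \ref{exist} it gives
existence of solutions from every point, for all members of $\cT$. If (V)
failed for compacts exhausting $\inn F$ and shrinking neighbourhoods, then by
(C) some solution for $\bF$ would stay in $\partial F$ for a positive time with
positive probability. Fact (M) is Krylov's Markov selection theorem
\cite[Section 12.2]{sv}. It applies because the sets of laws of solutions from
$x$ are nonempty, convex and compact, have a closed graph in $x$, and are stable
under conditioning and concatenation at stopping times. We call $(P^x)$ a
\emph{selection}, and any function (\ref{pot}) built from a selection a
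\emph{potential}.

\begin{lemma}\label{polar}
Let $\bG\in\cT$. Every solution satisfies $X_t\in G^*$ for all $t>0$, a.s.
\end{lemma}

\begin{proof}
Let $\Sigma\subset\cC(\bG)$ be a stratum, $x^0\in\Sigma$ and
$\rho=\dist(\cdot,\Sigma)$. Take a small open ball $O$ around $x^0$ in which
$\Sigma$ is closed and which meets only faces containing $\Sigma$. By (R2),
until the exit from $O$,
\begin{equation}\label{away}
\rho(X_t)\ge c(\rho(X_0)+\|U_t\|)-|W_t| .
\end{equation}
Put $M=4/c$ and start from $x\in O$ with $r=\rho(x)>0$. Fix $\delta$ so that
the event $\Omega_0=\{\sup_{t\le\delta r^2}|W_t|\le cr/2\}$ has probability at
least $5/6$.

Let $x'$ be a point of $\Sigma$ nearest to $x$. On
$\Omega_0\cap\{\|U_{\delta r^2}\|\le M^2r\}$ the process $(X_{r^2t}-x')/r$
spends time $\delta$ in the intersection of $(G-x')/r$ with a fixed ball. As
$x\to x^0$, the volume of $(G-x')/r$ in any fixed ball tends to $0$, by
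(\ref{unif}) and because $T_{x^0}G$ is a null set. By (\ref{kry}) the last event
has probability at most $1/6$ if $O$ is small. Hence, by (\ref{away}), with
probability at least $2/3$ either $X$ leaves $O$ or $\rho(X)$ reaches $Mr$,
before $\rho(X)$ reaches $r/M$. Compare $\log_M\rho(X)$ with a random walk
having positive drift. We see that a solution started in $O\setminus\Sigma$
does not hit $\Sigma$ before leaving $O$.

Countably many such balls cover the strata of $\cC(\bG)$. Moreover
$X_t\notin\partial G$ a.s.\ for $t$ in a countable dense set. Conditioning at
these times proves the lemma.
\end{proof}

Let $\bG$ be a rescaling of a member of $\cT$. A Borel function $v$ on $G^*$,
bounded on bounded sets, is \emph{$\eps$-harmonic} if there is a Borel $f$ with
$|f|\le\eps$ such that for each $x\in G^*$ \emph{some} solution from $x$
satisfies
\begin{equation}\label{harm}
v(x)=E\Big[v(X_\tau)+\int_0^\tau f(X_t)\,dt\Big]
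\end{equation}
for all bounded stopping times $\tau$ up to which $X$ is uniformly bounded. By
Dynkin's formula a potential satisfies (\ref{harm}) with $f=g-\mu v$.

\begin{lemma}\label{comp}
Every $\eps$-harmonic function is continuous on $G^*$. Let $\bG^n\to\bF\in\cT$,
and let $v_n$ be $\eps_n$-harmonic for $\bG^n$ and uniformly bounded on bounded
sets, with $\eps_n\to0$. Then there is a $0$-harmonic $v$ for $\bF$ such that,
along a subsequence, $v_n(x_n)\to v(x)$ whenever $x_n\to x\in F^*$. If $v=0$,
then $\sup_{B_1}|v_n|\to0$ along this subsequence.
\end{lemma}

\begin{proof}
We first show that each $\bF\in\cT$ has a neighbourhood in which all
$\eps$-harmonic functions satisfy
\begin{equation}\label{osc}
\osc_{B_1}v\le(1-c)\osc_{B_M}v+C\eps,
\end{equation}
with $c,C,M$ depending only on $\bF$. Take $K$ from (V) with $\delta=1/2$.
Choose $M>2$ and a connected open $O\supset K$ with
$\bar O\subset B_M\cap\inn F$. By (R1), $\bar O\subset\inn G$ for $\bG$ near
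$\bF$. In $O$ every solution is a Brownian motion. So $v$ differs there by at
most $C\eps$ from a classical harmonic function $\tilde v$ with values between
$\inf_{B_M}v$ and $\sup_{B_M}v$. By Harnack's inequality one of the functions
$\tilde v-\inf_{B_M}v$, $\sup_{B_M}v-\tilde v$ is at least $c\osc_{B_M}v$ on
$K$. Now (V) and (\ref{harm}) give (\ref{osc}).

Let $x\in F^*$ and $\omega(r)=\limsup_n\osc_{B(x,r)}v_n$. For small $r$ and
large $n$ the system $(\bG^n-x)/r$ is close to $T_x\bF\in\cT$. By (\ref{osc}),
$\omega(r)\le(1-c)\omega(Mr)$, so $\omega(0+)=0$. The same argument for a
single function, with an extra term $C\eps r^2$, proves its continuity. A
diagonal extraction on a countable dense subset of $\inn F$ gives a continuous
$v$ on $F^*$ and the stated convergence.

For $x\in F^*$ take $x_n\in\inn G^n$ tending to $x$, and solutions $X^n$ from
$x_n$ as in (\ref{harm}). The processes $v_n(X^n)+\int f_n(X^n)\,dt$ are
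continuous local martingales. By (C) we may assume that $X^n\to X$ locally
uniformly a.s. By Lemma \ref{polar} these local martingales then converge
locally uniformly to $v(X)$. So $v(X)$ is a local martingale and $v$ is
$0$-harmonic. The last assertion follows from the bound
$\sup_{B_1}|v_n|\le\sup_K|v_n|+\delta\sup_{B_2}|v_n|+\eps_n$, given by (V).
\end{proof}

We say that \emph{uniqueness holds in} an open set $O$ if, for each $x\in G^*$,
all solutions from $x$ have the same law up to the exit from $O$. By Lemma
\ref{polar} and the usual conditioning at successive exit times
\cite[Section 6.6]{sv}, uniqueness holds in $O$ if it holds near each point of
$O$.

The next lemma compares two exponents attached to an edge. One governs the
escape from the edge and the other the growth of harmonic functions. The gap
between them will make the edge removable.

\begin{lemma}\label{expo}
Let $\bF\in\cT$ be invariant under translations by a subspace
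$V\subset\partial F$ with $\dim V\le d-2$, and let uniqueness hold in
$\R^d\setminus V$. There are $0<b<\beta<1$ and $R_0>1$ with the following
properties.
\begin{enumerate}
\item[(i)] Every solution starting at distance $1$ from $V$ reaches distance
$2R_0$ before hitting $V$ with probability greater than $R_0^{-b}$.
\item[(ii)] Every $V$-invariant $0$-harmonic function $v$ with
$|v(x)|\le C(1+|x|^\beta)$ is constant.
\item[(iii)] If uniqueness holds in $\R^d$, then {\rm(ii)} is true without the
assumption of $V$-invariance.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho=\dist(\cdot,V)$ and let $\tau_r$ be the first time at which
$\rho(X)=r$. All nonempty faces contain $V$. By (R2),
$\rho(\Gamma u)\ge c\|u\|$ for $u\ge0$ carried by these faces. By separation
there is $e\perp V$ with $e\cdot\gamma_j\ge1$ for each of them. Thus
\[
e\cdot(X_t-X_s)\ge e\cdot(W_t-W_s)+\|U_t-U_s\|,\quad s\le t .
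\]
It follows that $E\tau_R<\infty$ and $E\|U_{\tau_R}\|<\infty$ if
$\rho(X_0)\le R$.

\emph{Step 1: Harnack inequalities.} Fix a selection, and a point
$x^*\in\inn F$ with $\rho(x^*)=1$. Let $\cH_R$ be the linear space of bounded
Borel $V$-invariant functions $\varphi$ on $F^*\cap\{\rho\le R\}$ which vanish
on $V$ and satisfy $\varphi(x)=E^x\varphi(X_\tau)$ for all stopping times
$\tau\le\tau_0\wedge\tau_R$. Put $h_R(x)=P^x(\tau_R<\tau_0)$. By uniqueness off
$V$ we have $h_R\in\cH_R$ and $h_R(x)=h_1(x/R)$.

Members of $\cH_R$ are classically harmonic in $\inn F\cap\{\rho<R\}$. Let
$\delta\le1/2$. Combine (V), scaling, $V$-invariance and Harnack's inequality
on a connected neighbourhood of $K\cup\{x^*\}$ in $\inn F$. We find
$M_\delta\ge4$ such that, for nonnegative $\varphi\in\cH_R$ and
$0<\rho(x)=r\le R/M_\delta$,
\begin{equation}\label{har1}
c_\delta\varphi(rx^*)\le\varphi(x)\le
C_\delta\varphi(rx^*)+\delta\sup_{\rho\le2r}\varphi .
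\end{equation}
The open ray through $x^*$ lies in $\inn F$. Hence
$h_R(2rx^*)\le C_0h_R(rx^*)$ for $4r\le R$, with $C_0\geq1$. Letting Brownian
motion follow this ray, we also see that $h_R(rx^*)$ is bounded below for
$R/M_\delta\le r\le R$. Put $k(r)=\sup_{\rho\le r}h_R/h_R(rx^*)$, and note that
the supremum equals that over $\{\rho=r\}$. With $\delta=1/(2C_0)$,
(\ref{har1}) gives $k(r)\le C_\delta+k(2r)/2$ for $r\le R/M_\delta$. So $k$ is
bounded:
\begin{equation}\label{har2}
\sup_{\rho\le r}h_R\le Ch_R(rx^*),\quad0<r\le R .
\end{equation}
From now on $M=M_{1/2}$.

\emph{Step 2: the escape exponent.} Put
\[
\chi(R)=h_R(x^*),\qquad b_0=\liminf_{R\to\infty}\frac{-\ln\chi(R)}{\ln R}\ge0 .
\]
We claim that $b_0<1$. By (\ref{har1}) and the strong Markov property,
$\chi(RR')\ge c\chi(R)\chi(R')$ for $R\ge1$, $R'\ge M$. It is therefore enough
to show that $R\chi(R)$ is unbounded.

Suppose that it is bounded. By (\ref{har2}), $h_1\le Cr$ on $\{\rho=r\}$. Start
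from $0$ and let $r\le1/4$. The expected number of passages of $\rho(X)$ from
$0$ to $r$ before $\tau_1$ is then at least $c/r$. By (C) and scaling, after
each passage $\rho(X)$ stays in $(r/2,2r)$ for an expected time at least
$cr^2$. Summing over $r=4^{-l}$, $l\ge1$, we get
\[
E\int_0^{\tau_1}\rho(X_t)^{-1}\,dt=\infty .
\]
On the other hand, the gradient of $(\rho^2+\eps)^{1/2}$ has norm at most $1$.
Its Laplacian is at least $(\rho^2+\eps)^{-1/2}$, because $V$ has codimension at
least two. It\^o's formula and $\eps\downarrow0$ bound the above expectation by
$2+CE\|U_{\tau_1}\|<\infty$. This contradiction proves the claim.

By (V) and Harnack's inequality, any solution starting at distance $1$ from
$V$, even at a cusp, has $P(\tau_R<\tau_0)\ge c\chi(R)$ for $R\ge M$. So (i)
holds for every $b>b_0$, with a suitable $R_0$.

\emph{Step 3: proof of {\rm(ii)}.} We may assume that $v(0)=0$. By uniqueness
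off $V$, $v\in\cH_R$ for all $R$. Fix $R\ge1$ and let $\Omega(r)$ be the
oscillation of $v/h_R$ on $\{0<\rho\le r\}$. Stopping at $\tau_0\wedge\tau_R$
gives $|v|\le CR^\beta h_R$, so $\Omega(R)\le CR^\beta$.

Let $Mr\le R$, and let $m,m'$ be the infimum and the supremum of $v/h_R$ on
$\{0<\rho\le Mr\}$. The functions $v-mh_R$ and $m'h_R-v$ are nonnegative members
of $\cH_{Mr}$. One of them, say $\varphi$, satisfies
$\varphi(rx^*)\ge\frac12(m'-m)h_R(rx^*)$. By (\ref{har1}) and (\ref{har2}),
$\varphi\ge c(m'-m)h_R$ on $\{\rho=r\}$. Stopping at $\tau_0\wedge\tau_r$
extends this to $\{\rho\le r\}$. Hence $\Omega(r)\le(1-c)\Omega(Mr)$, and
\[
\Omega(r)\le C(r/R)^\eta R^\beta
\]
with $\eta>0$ depending only on $\bF$ and $V$.

We now use harmonicity at $0\in F^*$. Some solution from $0$ has
$Ev(X_{\tau_r})=0$, so $v$ takes both a nonnegative and a nonpositive value on
$\{\rho=r\}$. With (\ref{har2}) this yields
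\[
\sup_{\rho\le r}|v|\le C(r/R)^\eta R^\beta\chi(R/r).
\]
Choose $b_0<b<\beta<\min(1,b_0+\eta)$. Letting $R\to\infty$ we get $v=0$.

\emph{Step 4: proof of {\rm(iii)}.} By uniqueness and Theorem \ref{sp}(ii),
$v(X)$ is a martingale for every solution from $x\in F^*$. Let $h\in V$ and
$t\ge1$. The process $X+h$ is a solution from $x+h$. The process
$X_s+h(s\wedge t)/t$ is a solution from $x$ under the measure with density
$\ell_t=\exp(-h\cdot W_t/t-|h|^2/(2t))$. Therefore
\[
|v(x+h)-v(x)|=|E[v(X_t+h)(1-\ell_t)]|
\le C_{x,h}\,t^{\beta/2}\big(\exp(|h|^2/t)-1\big)^{1/2}.
\]
The right side tends to $0$ as $t\to\infty$. So $v$ is $V$-invariant and (ii)
applies.
\end{proof}

For a potential $v$ we write $f=g-\mu v$ and
$N_t=v(X_t)+\int_0^tf(X_s)\,ds$.

\begin{lemma}\label{remove}
Let $\bG\in\cT$, let $\Sigma\subset G^*$ be a stratum with $\dim\Sigma\le d-2$,
and let $x^0\in\Sigma$. Put $\bF=T_{x^0}\bG$ and $V=T_{x^0}\Sigma$. Assume one
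of the following.
\begin{enumerate}
\item[(a)] Uniqueness holds for $\bG$ off $\Sigma$ in a neighbourhood of $x^0$,
and for $\bF$ in $\R^d$.
\item[(b)] $\bG=\bF$, $\Sigma=V$, and uniqueness holds in $\R^d\setminus V$.
\end{enumerate}
Then there is an open ball $O\ni x^0$ such that $N$, stopped at the exit from
$O$, is a martingale for every solution starting in $G^*$. In case {\rm(a)} this
is true for all potentials, and in case {\rm(b)} for those which are Lipschitz
in the directions of $V$.
\end{lemma}

\begin{proof}
Take $b,\beta,R_0$ from Lemma \ref{expo} and put $\rho=\dist(\cdot,\Sigma)$. We
shrink $O$ finitely many times, and we assume that $\Sigma$ is closed in $O$.
Normalize the potentials so that $|v|,|f|\le1$, and in case (b) so that the
Lipschitz constant along $V$ is at most $1$.

We first prove that, with $O$ and $C$ independent of $v$,
\begin{equation}\label{hold}
\osc_{B(x,r)}v\le Cr^\beta,\quad x\in\Sigma\cap O,\ r>0 .
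\end{equation}
Otherwise there are potentials $v_n$, points $x_n\to x^0$ in $\Sigma$ and radii
$r'_n$ such that $\Theta_n(r)=r^{-\beta}\osc_{B(x_n,r)}v_n$ exceeds $n$ at
$r'_n$. Choose $r_n\ge r'_n$ with
$\Theta_n(r_n)\ge\frac12\sup_{r\ge r'_n}\Theta_n(r)$. Then
$m_n=\osc_{B(x_n,r_n)}v_n\ge nr_n^\beta/2$, so $r_n\to0$. The functions
\[
\tilde v_n(x)=\big(v_n(x_n+r_nx)-v_n(x_n)\big)/m_n
\]
are $(r_n^2/m_n)$-harmonic for the systems $(\bG-x_n)/r_n\to\bF$. They satisfy
$\osc_{B_1}\tilde v_n=1$ and $\osc_{B_R}\tilde v_n\le2R^\beta$ for $R\ge1$. In
case (b) their Lipschitz constants along $V$ are at most $r_n/m_n\to0$. The
limit given by Lemma \ref{comp} vanishes at $0$, so it is zero by Lemma
\ref{expo}(ii) or (iii). This contradicts the last assertion of Lemma
\ref{comp}.

Next, if $O$ is small, every solution from $x\in O$ with $\rho(x)=r>0$ reaches
$\{\rho=R_0r\}$ before $\{\rho=0\}$ with probability at least $R_0^{-b}$. If
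not, take counterexamples $x_n\to x^0$ and rescale by $\rho(x_n)$ around a
nearest point of $\Sigma$. The rescaled systems tend to $\bF$ and the rescaled
strata tend to $V$. By (C) and Fatou's lemma a limit solution violates Lemma
\ref{expo}(i). Iterating the estimate we get
\begin{equation}\label{esc}
P(X\mbox{ leaves }O\mbox{ before hitting }\Sigma)\ge c\rho(x)^b,\quad
X_0=x\in O .
\end{equation}
Similarly, (V) and (\ref{unif}) give $\delta_0>0$ with the following property.
For $x\in\Sigma\cap O$ and all small $r$, any solution from $x$ reaches
$\{\rho\ge\delta_0r\}$ before time $r^2$ and before moving a distance $r$, with
probability at least $1/2$.

Take any solution starting in $G^*\cap O$, let $\tau$ be its exit time from $O$,
and fix a small $r$. Let $\sigma_0$ be the hitting time of $\Sigma$. Let
$\sigma'_i$ be the first time $t\ge\sigma_i$ at which
\[
t=\sigma_i+r^2,\quad\mbox{or}\quad|X_t-X_{\sigma_i}|=r,\quad\mbox{or}\quad
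\rho(X_t)=\delta_0r,
\]
and let $\sigma_{i+1}$ be the first time $t\ge\sigma'_i$ with $X_t\in\Sigma$.
By the preceding two estimates, given the past at $\sigma_i<\tau$, we have
$\sigma_{i+1}\ge\tau$ with probability at least $cr^b$. So the expected number
of $i$ with $\sigma_i<\tau$ is at most $Cr^{-b}$.

Let $T\le\tau$ be a bounded stopping time. By (\ref{hold}), $N$ changes by at
most $Cr^\beta$ on each interval $[\sigma_i\wedge T,\sigma'_i\wedge T]$. On each
complementary interval its increment has mean zero, since by uniqueness off
$\Sigma$ and Lemma \ref{polar} the solution evolves there according to the
selection. As $N$ is bounded on $[0,T]$, it follows that
\[
|EN_T-N_0|\le Cr^{\beta-b}.
\]
Letting $r\downarrow0$ proves the lemma.
\end{proof}

\begin{theorem}\label{uniq}
Let $\alpha>0$, and let $W$ have any drift and any nondegenerate covariance.
Put $\cC=\cC(\bD)$.
\begin{enumerate}
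\item[(i)] $0\notin\cC$, $\dim\cC\le d-2$, and no weak solution of
{\rm(\ref{sde})} visits $\cC$ at a positive time.
\item[(ii)] For every $x\in D\setminus\cC$ there is a weak solution of
{\rm(\ref{sde})} with $X_0=x$, and the law of $X$ is unique.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove uniqueness in $\R^d$ for each $\bG\in\cT$. Let $V$ be the largest
subspace whose translations preserve $\bG$. We use downward induction on
$\dim V$. If $V=\R^d$, then $X$ is a Brownian motion. Otherwise
$V\subset\partial G$.

\emph{Step 1: the smooth part of the boundary.} By (R1) and cell decomposition
there is a closed definable $S\subset\partial G$ with $\dim S\le d-2$ and the
following property. Near each point of $\partial G\setminus S$ the set $G$ is
one side of a $C^1$ hypersurface, which lies in one face $G_j$ and meets no
other. In particular $\cC(\bG)\subset S$. By (R2), $\gamma_j$ points strictly
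inwards. In linear coordinates in which $\gamma_j$ is the first basis vector, we
have locally $G=\{x_1\ge\varphi(x')\}$, where $x'=(x_2,\dots,x_d)$. Up to the
exit from this neighbourhood, $X'=X'_0+W'$, and Skorokhod's formula gives
\[
U^j_t=\max_{s\le t}\big(\varphi(X'_s)-X^1_0-W^1_s\big)^+ .
\]
So uniqueness holds off $S$. If $\dim V=d-1$, then $G$ is a half-space with one
nonempty face, and we can take $S=\emptyset$. Assume now that $\dim V\le d-2$.

\emph{Step 2: uniqueness off $V$.} Suppose that uniqueness holds off $S\cup V$,
where $S\subset\partial G$ is nonempty, closed and definable, with
$\dim S\le d-2$. Partition $S$ into strata. There is a closed definable
$S'\subset S$ of smaller dimension such that near each point of $S\setminus S'$
the set $S$ coincides with one stratum $\Sigma$.

Let $x^0\in S\setminus(S'\cup V)$. If $\Sigma\subset\cC(\bG)$, then uniqueness
holds near $x^0$ by Lemma \ref{polar}. Otherwise $T_{x^0}\bG\in\cT$. Since $\bG$
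is a cone, $T_{x^0}\bG$ is invariant under $V+\R x^0$, so the induction
hypothesis applies to it. Thus we are in case (a) of Lemma \ref{remove}.

Fix a selection. Take any solution from $x\in G^*$ and continue it according to
the selection after its exit from $O$. For the resulting process $N$ is a
martingale, for all $\mu$ and $g$. Hence
\[
E\Big[\int_0^\infty e^{-\mu s}g(X_{t+s})\,ds\,\Big|\,X_r,\ r\le t\Big]=v(X_t).
\]
By uniqueness of Laplace transforms its law is $P^x$. So uniqueness holds in
$O$, and $S$ can be replaced by $S'$. After finitely many steps we obtain
uniqueness off $V$.

\emph{Step 3: uniqueness across $V$.} Let $g$ be bounded and Lipschitz, let
$\mu>0$, and let $v$ be the maximal potential from (M). Translations by $V$ map
solutions to solutions, so $v$ is Lipschitz along $V$. By Step 2 and Lemma
\ref{remove}(b), each point has a neighbourhood in which $N$ is a martingale for
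every solution. Conditioning at successive exit times shows that $N$ is a
martingale for every solution from $x\in G^*$. Thus
$E\int_0^\infty e^{-\mu t}g(X_t)\,dt=v(x)$ for all of them, and they have the
same one-dimensional distributions. By conditioning and Lemma \ref{polar} they
have the same law. The induction is complete.

\emph{Step 4: conclusion.} Without drift, the theorem now follows from Step 1,
Lemma \ref{polar}, Remark \ref{exist} and $T_0\bD=\bD$. Since $X$ spends no time
on the boundary, $W=\int{\bf 1}_{\inn D}(X)\,dX$. So the joint law of $(X,W)$ is
unique, and Girsanov's theorem on bounded time intervals gives the general case.
\end{proof}

\begin{remark}
Uniqueness at a vertex was derived from conditional mixing by Kwon and Williams
\cite{kww}, and this was combined with induction on the dimension for polyhedra
in \cite{tw,dw}. Costantini and Kurtz \cite{ck} treated planar cusps, and
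Costantini \cite{co} treated a class of piecewise smooth cones. Step 3 of Lemma
\ref{expo} is a mixing argument of this type, in the form of a boundary Harnack
inequality. The induction over tangent cones is modelled on Federer's dimension
reduction, and the proof of (\ref{hold}) on the blow-up method of Simon
\cite{si}. What lets us pass from an isolated vertex to curved singular edges is
the inequality $b<\beta<1$.
\end{remark}

\section{Diffusion approximation of the network}

\begin{theorem}\label{main}
Let $\alpha>0$, let $\lambda$ be a critical load, and assume {\rm(\ref{mw})} and
{\rm(A)}.
\begin{enumerate}
\item[(i)] If $Z^n_0\Rightarrow Z_0\in\cM$ and $P(AZ_0\in\cC)=0$, then
\[
Z^n\Rightarrow\Delta(X),
\]
where $X$ is the weak solution of {\rm(\ref{sde})}, unique in law, with $X_0$
distributed as $AZ_0$.
\item[(ii)] Assume that $\theta\cdot p<0$ for all $p\in\cK\setminus\{0\}$ and
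that for each $n$ the law of $Q^n(m)$ does not depend on $m$. Then
{\rm(\ref{sde})} has exactly one invariant law $\pi$, and
$Z^n\Rightarrow\Delta(X)$, where $X$ is the solution with initial law $\pi$. In
particular, the law of $Q^n(0)/n$ converges to $\pi\circ\Delta^{-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) This follows from Theorems \ref{tight} and \ref{uniq}.

(ii) Let $(x,u)$ solve the Skorokhod problem for $\bD$ with input
$x_0+tA\theta$. Then $z=\Delta(x)$ is continuous and has locally bounded
variation. We have $\phi(z)\in\cK\subset L$, and $\gamma_j\cdot\phi(z)=0$ when
$u^j$ grows. Hence
\[
d\Phi(z)=\phi(z)\cdot dx=\phi(z)\cdot\theta\,dt
\le-c\,\Phi(z)^{\alpha/(1+\alpha)}\,dt .
\]
So there is $T>1$ such that $z$ vanishes after time $T-1$ whenever
$\Phi(z_0)\le\max_{|\xi|\le1}\Phi(\xi)$.

There is $\delta>0$ such that every $(r,\eps)$-penalized path with
\[
r\ge1/\delta,\qquad\eps\le\delta,\qquad|z_0|\le1,\qquad
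\sup_{t\le T+1}|y_t-z_0-t\theta|\le\delta
\]
satisfies $|z_T|\le1/2$. Indeed, take counterexamples with $\delta\to0$ and
restart them at the times $t_n$ of Theorem \ref{det}(ii). By Theorems
\ref{det}(i) and \ref{sp}(i) a subsequence converges to a path of the kind just
considered, which is a contradiction.

For $M\ge1$ the path $t\mapsto Z^n_{Mt}/M$ is $(n,c_0(nM)^{-\alpha})$-penalized.
By (\ref{input}) and Doob's inequality, its input violates the last displayed
condition with probability at most $C/M$, for all $n\ge n_0$, where $C$ and
$n_0$ do not depend on $M$. By stationarity,
\[
P(|Z^n_0|>M/2)=P(|Z^n_{MT}|>M/2)\le P(|Z^n_0|>M)+C/M .
\]
Summing over $M,2M,4M,\dots$ gives $P(|Z^n_0|>M/2)\le2C/M$. Thus $\{Z^n_0\}$ is
tight.

Theorem \ref{det}(ii), followed by Theorem \ref{det}(i) for the restarted paths,
shows that $\dist(Z^n_1,\cM)\to0$ in probability. By stationarity every limit
law of $Z^n_0$ is carried by $\cM$. By Theorem \ref{tight}, $\{Z^n\}$ is tight
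and each limit point is $\Delta(X)$, where $X$ is a weak solution whose
one-dimensional distributions all equal some $\pi$. By (\ref{kry}),
$\pi(\inn D)=1$. So $\pi$ is invariant for the Markov process of Theorem
\ref{uniq}.

Any invariant law is carried by the connected set $\inn D$. Comparison with
Brownian motion killed on $\partial D$ shows that it dominates a measure with a
positive density on $\inn D$. If there were two invariant laws, the normalized
positive and negative parts of their difference would be mutually singular
invariant laws, which is impossible. Hence $\pi$ is unique, and the whole
sequence converges.
\end{proof}

In the $k\times k$ input-queued switch the queues are indexed by pairs $(i,j)$,
and $\cS$ consists of the $0$--$1$ matrices with at most one nonzero entry in
each row and column. Here the restriction on the initial law disappears.

\begin{theorem}\label{switch}
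Consider the input-queued switch, and let $\lambda$ be doubly stochastic with
positive entries. Then $d=2k-1$, and $\cC=\emptyset$ for every $\alpha>0$ and all
weights. Thus, under {\rm(\ref{mw})} and {\rm(A)}, $Z^n\Rightarrow\Delta(X)$
whenever $Z^n_0\Rightarrow Z_0\in\cM$.
\end{theorem}

\begin{proof}
The matrix $\lambda$ is a convex combination of all permutation matrices with
positive coefficients. So $p\ge0$ belongs to $\cK$ if and only if all
permutations have the same $p$-weight. Consequently
\[
L=\{p:p_{ij}=\xi_i+\eta_j\mbox{ for some }\xi,\eta\in\R^k\},\qquad
\cK=L\cap\R^{k\times k}_+ .
\]
Fix $z\in\cM$ and let $I_0$ be its set of zero coordinates. Use (\ref{poly})
with $z^n=z$ and $r_n\to0$. By (\ref{fat}) we must show that $\dim P=d$. For a
coordinate $l\in I_0$ we have $\eps^n_l=\kappa_lr_n^\alpha$. For the others
$\eps^n_l/r_n\to\phi'_l(z_l)>0$.

Let $\alpha\ge1$, and let ${\bf 1}\in\cK$ be the matrix of ones. The vectors
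$r_n^\alpha\Lambda_n{\bf 1}\in L^n$ are bounded, and their coordinates in $I_0$
equal $1/\kappa_l$. The polyhedron $P^n$ is cut out of $L^n$ by the inequalities
$p_l\ge-\phi_l(z_l)/\eps^n_l$. Their right sides vanish on $I_0$ and tend to
$-\infty$ elsewhere. Hence $P^n$ contains a ball of $L^n$ of fixed radius around
$r_n^\alpha\Lambda_n{\bf 1}$, and $\dim P=d$.

Let $\alpha<1$, and let $L_0$ consist of the elements of $L$ which vanish off
$I_0$. For $q\in\cK\cap L_0$ and $q'\in\cK$ the vector
$\Lambda_n(r_n^\alpha q+r_nq')$ lies in $P^n$. Its limit has coordinates
$q_l/\kappa_l$ on $I_0$ and $q'_l/\phi'_l(z_l)$ off $I_0$. Therefore
\[
\dim P\ge\dim(\cK\cap L_0)+d-\dim L_0,
\]
and it suffices to check that $\cK\cap L_0$ spans $L_0$. Since
$\phi(z)_{ij}=\xi_i+\eta_j\ge0$, the set $I_0$ is the product of a set of rows
and a set of columns, possibly empty. If its complement contains a full row and
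a full column, then $L_0=\{0\}$. If its complement is empty, then $L_0=L$. In
the remaining case $I_0$ is a proper union of rows or a proper union of columns,
and $L_0$ is spanned by their indicators, which belong to $\cK$.
\end{proof}

\begin{remark}\label{models}
The single-hop and back-pressure MaxWeight-$\alpha$ policies of \cite{sw}
satisfy (\ref{mw}). Close the set of offered service vectors $\varsigma$ under
setting coordinates to zero (in the multi-hop case this is assumed in
\cite{sw}), and let $\cS$ consist of the corresponding net services. The service
actually used is the coordinatewise minimum of $\varsigma$ and $Q$. It is a
convex combination of vectors obtained from $\varsigma$ by deleting some
coordinates with $Q_i<\varsigma_i$, and each deletion lowers the weight by at
most $\kappa_i\varsigma_i^{1+\alpha}$. Ties may be broken in any nonanticipating
way.
\end{remark}

\begin{remark}
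For $\alpha=1$ and equal weights, the limit in Theorem \ref{switch} is that of
Kang and Williams \cite{kw2}. Earlier steady-state results include the tail
bounds of \cite{stz} and, for the switch with $\alpha=1$, the asymptotics of the
mean total queue in \cite{ms}. Deriving stationary tightness from the stability
of the noiseless problem, as we did in Theorem \ref{main}(ii), is a known
strategy (see e.g. \cite{bl}). For a general network started at a cusp we have
only Theorem \ref{tight}; we make no claim of uniqueness in that case.
\end{remark}

{\small
\begin{thebibliography}{99}
\bibitem{br} M. Bramson, State space collapse with application to heavy traffic
limits for multiclass queueing networks, {\em Queueing Systems} {\bf 30} (1998),
89--148.
\bibitem{bl} A. Budhiraja, C. Lee, Stationary distribution convergence for
generalized Jackson networks in heavy traffic, {\em Math. Oper. Res.} {\bf 34}
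(2009), 45--56.
\bibitem{co} C. Costantini, Existence and uniqueness of obliquely reflecting
Brownian motion in nonpolyhedral, piecewise smooth cones, with an example of
application to diffusion approximation of bandwidth sharing queues, preprint.
\bibitem{ck} C. Costantini, T. G. Kurtz, Existence and uniqueness of reflecting
diffusions in cusps, {\em Electron. J. Probab.} {\bf 23} (2018),
arXiv:1710.06281.
\bibitem{dl} J. G. Dai, W. Lin, Asymptotic optimality of maximum pressure
policies in stochastic processing networks, {\em Ann. Appl. Probab.} {\bf 18}
(2008), 2239--2299.
\bibitem{dw} J. G. Dai, R. J. Williams, Existence and uniqueness of
semimartingale reflecting Brownian motions in convex polyhedrons, {\em Theory
Probab. Appl.} {\bf 40} (1995), 1--40.
\bibitem{dm} L. van den Dries, C. Miller, Geometric categories and o-minimal
structures, {\em Duke Math. J.} {\bf 84} (1996), 497--540.
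\bibitem{kklw} W. N. Kang, F. P. Kelly, N. H. Lee, R. J. Williams, State space
collapse and diffusion approximation for a network operating under a fair
bandwidth sharing policy, {\em Ann. Appl. Probab.} {\bf 19} (2009), 1719--1780.
\bibitem{kw1} W. N. Kang, R. J. Williams, An invariance principle for
semimartingale reflecting Brownian motions in domains with piecewise smooth
boundaries, {\em Ann. Appl. Probab.} {\bf 17} (2007), 741--779.
\bibitem{kw2} W. N. Kang, R. J. Williams, Diffusion approximation for an
input-queued switch operating under a maximum weight matching policy, {\em
Stoch. Syst.} {\bf 2} (2012), 277--321.
\bibitem{kr} N. V. Krylov, On estimates of the maximum of a solution of a
parabolic equation and estimates of the distribution of a semimartingale, {\em
Math. USSR-Sb.} {\bf 58} (1987), 207--221.
\bibitem{ku} T. G. Kurtz, Random time changes and convergence in distribution
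under the Meyer--Zheng conditions, {\em Ann. Probab.} {\bf 19} (1991),
1010--1034.
\bibitem{kww} Y. Kwon, R. J. Williams, Reflected Brownian motion in a cone with
radially homogeneous reflection field, {\em Trans. Amer. Math. Soc.} {\bf 327}
(1991), 739--780.
\bibitem{ms} S. T. Maguluri, R. Srikant, Heavy traffic queue length behavior in
a switch under the MaxWeight algorithm, {\em Stoch. Syst.} {\bf 6} (2016),
211--250.
\bibitem{stz} D. Shah, J. N. Tsitsiklis, Y. Zhong, Qualitative properties of
$\alpha$-weighted scheduling policies, {\em Proc. ACM SIGMETRICS} (2010).
\bibitem{sw} D. Shah, D. Wischik, Switched networks with maximum weight
policies: fluid approximation and multiplicative state space collapse, {\em Ann.
Appl. Probab.} {\bf 22} (2012), 70--127.
\bibitem{si} L. Simon, Schauder estimates by scaling, {\em Calc. Var. Partial
Differential Equations} {\bf 5} (1997), 391--407.
\bibitem{sl} L. S\l omi\'nski, Weak and strong approximations of reflected
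diffusions via penalization methods, {\em Stochastic Process. Appl.} {\bf 123}
(2013), 752--763.
\bibitem{ste} G. W. Stewart, On scaled projections and pseudoinverses, {\em
Linear Algebra Appl.} {\bf 112} (1989), 189--193.
\bibitem{st} A. L. Stolyar, MaxWeight scheduling in a generalized switch: state
space collapse and workload minimization in heavy traffic, {\em Ann. Appl.
Probab.} {\bf 14} (2004), 1--53.
\bibitem{sv} D. W. Stroock, S. R. S. Varadhan, {\em Multidimensional Diffusion
Processes}, Springer, 1979.
\bibitem{te} L. Tassiulas, A. Ephremides, Stability properties of constrained
queueing systems and scheduling policies for maximum throughput in multihop
radio networks, {\em IEEE Trans. Automat. Control} {\bf 37} (1992), 1936--1948.
\bibitem{tw} L. M. Taylor, R. J. Williams, Existence and uniqueness of
semimartingale reflecting Brownian motions in an orthant, {\em Probab. Theory
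Related Fields} {\bf 96} (1993), 283--317.
\bibitem{wi} A. J. Wilkie, Model completeness results for expansions of the
ordered field of real numbers by restricted Pfaffian functions and the
exponential function, {\em J. Amer. Math. Soc.} {\bf 9} (1996), 1051--1094.
\end{thebibliography}
}
\end{document}
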